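\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\floatname{algorithm}{Mechanism}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\one}{\mathbf{1}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}}

\title{How Much to Verify for Truthfully Maximizing Welfare?\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fotakis, Tzamos and Zampetakis showed that in utilitarian voting over $m$ outcomes, checking a few reports can replace money. To obtain a $1-\eps$ fraction of the optimal welfare, their almost truthful mechanism checks $\ln m/\eps$ reports and their exactly truthful mechanism checks $O(\ln m/\eps^2)$, while $\Omega(\log m)$ checks are necessary. We give a short, self-contained proof of this tradeoff. The main observation is that one final coin toss makes the almost truthful mechanism exactly truthful, and that the triangle inequality places the bias of this coin in $[0,1]$. The simpler arguments also give tight bounds: for exact truthfulness, $2\ln m/\eps$ checks suffice and $\Omega(\ln m/\eps)$ are necessary. As a by-product, we prove their characterization of strongly anonymous mechanisms without any continuity argument.
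\end{abstract}

\section{Introduction}

Suppose that a town can fund one of $m$ projects and asks its residents how much each project is worth to them. Funding the project with the largest reported total invites exaggeration. The town could instead issue a lottery ticket for every reported unit of value, draw a ticket, and audit its owner. If her report is correct, the project on the ticket is funded. If it is not, her tickets are destroyed and the draw is repeated. False reports then have no effect on the odds, and an honest town needs only one audit.

This lottery has two defects. It may often pick a poor project. It may also punish honesty, because a resident who mildly likes a second project draws probability away from her favorite, and may prefer to be disqualified. Fotakis, Tzamos and Zampetakis~\cite{FTZ15} showed that both defects can be repaired with a number of audits that is logarithmic in $m$ and independent of the population. They also showed that the logarithm is unavoidable. This paper gives a simpler proof of their result.

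\head{Selective Verification: The Tradeoff.}
In the model of~\cite{FTZ15}, a mechanism may ask an oracle whether a given agent has told the truth. It is \emph{robust} if its output is distributed as though all liars were absent. Its \emph{verification} is the number of agents it checks when everybody is truthful. Sections~\ref{s:prelim} and~\ref{s:model} give the full definitions.

\begin{theorem}\label{th:main}
Let $m\ge2$ and $\eps\in(0,1)$.
\begin{enumerate}
\item[(a)] There is a robust, $(1-\eps)$-truthful and $(1-\eps)$-approximate mechanism with full allocation and worst-case verification at most $\ln m/\eps$.
\item[(b)] There is a robust, truthful and $(1-\eps)$-approximate mechanism with partial allocation and worst-case verification at most $2\ln m/\eps$.
\item[(c)] With sufficiently many agents, every truthful mechanism with a constant approximation ratio has expected verification $\Omega(\log m)$. For ratio $1-\eps$, with $\eps\le1/2$ and $m\ge5$, the expected verification is at least $\ln m/(128\eps)$.
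\end{enumerate}
The mechanisms in (a) and (b) are strongly anonymous and scale invariant.
\end{theorem}

Part~(a) is proved in~\cite[Sec.~5]{FTZ15}. Part~(b) is proved in~\cite[Sec.~8]{FTZ15} with the weaker bound $O(\ln m/\eps^2)$, and the first sentence of~(c) is proved in~\cite[Sec.~6]{FTZ15}. Our proofs use no result from that paper.

\head{Technical Approach and Results.}
Part~(a) is achieved by the \emph{Power} mechanism of~\cite{FTZ15}, which raises the totals in the lottery above to the power $\ell$ and audits $\ell$ agents. Section~\ref{s:power} is a condensed version of its original analysis.

The difficult part of the tradeoff is exact truthfulness. The \emph{Partial Power} mechanism of~\cite{FTZ15} sometimes selects nothing, and an unchecked liar can alter the probability that this happens. To cancel her influence, the original mechanism has an additional stage that verifies $O(1/\eps)$ tuples of $\ell+1$ agents. It also has a correction probability for every outcome, used once a lie is detected. Three lemmas then show that these corrections form a distribution.

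We remove the additional stage and the three lemmas (Section~\ref{s:partial}). We run Power unchanged and toss a coin to decide whether to keep its output. That output is independent of whether a lie was detected, so only the bias of the coin needs correcting. With a suitable normalization, the corrected bias is a product of three numbers in $[0,1]$.

For the lower bound (Section~\ref{s:lower}), we use the groups of single-minded agents from~\cite{FTZ15}, but draw every agent's value independently. It then suffices to add up one incentive constraint per agent. This avoids the symmetrization of the mechanism, the geometric distribution and the summation by parts in the original proof.

The same incentive constraint explains why (a) relaxes truthfulness and (b) relaxes full allocation. By~\cite[Sec.~7]{FTZ15}, a strongly anonymous, scale invariant mechanism that has both properties and verifies $o(n)$ of its $n$ agents induces a constant rule. The original proof takes four lemmas about continuity and participation. Ours (Section~\ref{s:char}) applies the constraint to two explicit profiles. We do not revisit the facility location results or the Exponential mechanism of~\cite{FTZ15}.

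\head{Related Work.}
The closest work is~\cite{FTZ15}, and all our comparisons refer to that text. Its conference version is~\cite{FTZ16}, where robustness is called immunity. We know of no later simplification. Besides the model and the Power mechanism, we take from~\cite{FTZ15} the form of the Partial Power rule and the idea of verifying everyone and correcting the distribution after a detected lie. Both observations in Section~\ref{s:model} also appear there, the second one inside proofs. Our contributions are the coin of Section~\ref{s:partial} and the arguments of Sections~\ref{s:lower} and~\ref{s:char}.

Approximate mechanism design without money was initiated in~\cite{PT09}. Probabilistic and costly verification are studied in~\cite{CESY12} and~\cite{BDL14}, and partial allocation serves as a substitute for payments in~\cite{CGG13}. The fact that proportional sampling is unaffected by the agents it does not select was exploited in~\cite{FT10}, and proportional auditing was later used to certify computations in~\cite{GTZ17}. The H\"older argument in Lemma~\ref{l:holder} is the standard proof that the pseudospherical scoring rule is proper (see~\cite{GR07}); the resemblance to scoring rules is noted in~\cite{FTZ15}. The covariance identity in our lower bound is the one underlying the Margulis--Russo formula~\cite{Rus81}. A lower bound of the same order, for the smoothness of soft-max functions with additive error, appears in~\cite{EMMZ20}.

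\section{Notation and Preliminaries}\label{s:prelim}

We write $[m]=\{1,\dots,m\}$, $e_j$ for the $j$-th unit vector and $\one$ for the all-ones vector. Powers of vectors and inequalities between vectors are coordinatewise.

\head{Valuations and Allocation Rules.}
Each agent $i$ has a \emph{valuation} $x_i\in D=\mathbb{R}_{\ge0}^m$, where $x_i(j)$ is her value for outcome $j\in[m]$. The \emph{weight} of a profile $\xx=(x_1,\dots,x_n)$ is $w=\sum_i x_i$. An \emph{allocation rule} $f$ assigns to each profile, with any number of agents, a vector $f(\xx)$ of outcome probabilities with sum at most $1$. The remaining probability goes to a \emph{null} outcome worth $0$ to everyone, so agent $i$ has utility $x_i\cdot f(\xx)$. The rule has \emph{full allocation} if the sum is always $1$, and \emph{partial allocation} otherwise.

A rule is \emph{$\rho$-approximate} if $w\cdot f(\xx)\ge\rho\norm{w}_\infty$ for all profiles. It is \emph{scale invariant} if $f(\lambda\xx)=f(\xx)$ for all $\lambda>0$. It is \emph{strongly anonymous} if $f(\xx)$ depends only on $w$, whatever the number of agents. In that case we write $f(w)$.

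\head{Two Norms.}
Given an integer $\ell\ge1$, we abbreviate
\[
 |a|=\norm{a}_1,\qquad \norm{a}=\norm{a}_{1+1/\ell},\qquad \gamma=m^{-1/(\ell+1)}.
\]
The exponents $1+1/\ell$ and $\ell+1$ are conjugate. H\"older's inequality and the triangle inequality give
\begin{equation}\label{eq:norms}
 \gamma|a|\le\norm{a}\le|a|.
\end{equation}
For $w\in D\setminus\{0\}$, let $g(w)=w^\ell/\norm{w^\ell}$, and let $g(0)=0$.

\begin{lemma}\label{l:holder}
For all $v,w,x\in D$, we have $w\cdot g(w)\ge\norm{w}_\infty$ and $x\cdot g(v+x)\ge x\cdot g(v)$.
\end{lemma}

\begin{proof}
Since $\norm{w^\ell}=\norm{w}_{\ell+1}^\ell$, we have $w\cdot g(w)=\norm{w}_{\ell+1}\ge\norm{w}_\infty$. Since $\norm{g(v)}\le1$, H\"older's inequality gives $w\cdot g(v)\le\norm{w}_{\ell+1}$ for all $v$ and $w$. Writing $x=(v+x)-v$ and using these two facts on each side,
\[
 x\cdot g(v+x)\ \ge\ \norm{v+x}_{\ell+1}-\norm{v}_{\ell+1}\ \ge\ x\cdot g(v).\qedhere
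\]
\end{proof}

\section{Selective Verification and Two Basic Observations}\label{s:model}

A \emph{mechanism} $F$ is a randomized algorithm that receives a reported profile $\xx$ and returns an outcome or null. It may \emph{verify} any agent $i$, that is, read a bit $s_i$ which is $1$ if her report is true and $0$ otherwise. Let $F(\xx,s)$ be the resulting vector of outcome probabilities. The mechanism \emph{induces} the rule $f(\xx)=F(\xx,\one)$, and we attribute the properties of $f$ to $F$.

The mechanism is \emph{robust} if $F(\xx,s)=f(\xx_T)$ for all $\xx$ and $s$, where $\xx_T$ consists of the reports with $s_i=1$. It is \emph{$c$-truthful} if for every agent $i$, valuation $x$ and misreport $y$, and for all $\xx_{-i}$ and $s_{-i}$,
\[
 x\cdot F\bigl((\xx_{-i},x),(s_{-i},1)\bigr)\ \ge\ c\;x\cdot F\bigl((\xx_{-i},y),(s_{-i},0)\bigr).
\]
\emph{Truthful} means $1$-truthful. As in~\cite{FTZ15}, verification is measured on truthful profiles. The \emph{worst-case verification} is the largest number of agents verified in any run on such a profile. The \emph{expected verification} is the supremum, over such profiles, of the expected number.

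The first observation gives the upper bounds, and the second gives the negative results.

\begin{lemma}\label{l:truthful}
Let $F$ be robust and strongly anonymous. If $x\cdot f(v+x)\ge c\,x\cdot f(v)$ for all $v,x\in D$, then $F$ is $c$-truthful.
\end{lemma}

\begin{proof}
Consider an agent with valuation $x$, and let $v$ be the weight of the other truthful agents. The allocation is $f(v+x)$ if she tells the truth and $f(v)$ if she lies.
\end{proof}

\begin{lemma}\label{l:unchecked}
Let $F$ be truthful, and let $q$ be the probability that it verifies agent $i$ on the truthful profile $\xx$. Then for every $t\in D$,
\[
 t\cdot f(\xx_{-i},t)\ \ge\ t\cdot f(\xx)-q\,|t|.
\]
\end{lemma}

\begin{proof}
Let agent $i$ have valuation $t$ and report $x_i$. With the same random bits, $F$ behaves as in the truthful run on $\xx$, unless that run verifies $i$. So every outcome $j$ has probability at least $f_j(\xx)-q$. By truthfulness, reporting $t$ is at least as good for her.
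\end{proof}

\section{The Power Mechanism}\label{s:power}

Let $p(w)=w^\ell/|w^\ell|$ for $w\neq0$, and let $p(0)$ be uniform. Mechanism~\ref{alg:power} induces $p$, which is strongly anonymous and scale invariant and has full allocation. Its worst-case verification is at most $\ell$.

\begin{algorithm}[ht]
\caption{Power, with parameter $\ell$ (from~\cite{FTZ15})}\label{alg:power}
\begin{algorithmic}[1]
\State let $w$ be the weight of the remaining reports; if $w=0$, \Return a uniformly random outcome
\State draw an outcome $j$ from $p(w)$
\State draw $\ell$ agents independently, each equal to $i$ with probability $x_i(j)/w_j$, and verify them
\State if all are truthful, \Return $j$; otherwise delete the liars just found and go to step~1
\end{algorithmic}
\end{algorithm}

Fix an input $(\xx,s)$. Let $w$ be the weight of all reports and $u$ the weight of the true reports, and put
\[
 a=w^\ell,\qquad b=u^\ell,\qquad\text{so that } 0\le b\le a.
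\]

\begin{lemma}\label{l:power}
The output $J$ of Power has distribution $p(u)$, so Power is robust. Moreover, if $u\ne0$, then
\begin{equation}\label{eq:split}
 \Pr[J=j,\text{ no lie detected}]=\frac{b_j}{|a|},\qquad
 \Pr[J=j,\text{ some lie detected}]=\frac{|a|-|b|}{|a|}\cdot\frac{b_j}{|b|}.
\end{equation}
\end{lemma}

\begin{proof}
If $u=0$, every agent drawn is a liar, so the mechanism ends in step~1 and $J$ is uniform. For $u\neq0$, we use induction on the number of liars. The first round returns $j$ with probability $(a_j/|a|)(u_j/w_j)^\ell=b_j/|a|$, read as $0$ if $w_j=0$. Hence it detects a lie with probability $1-|b|/|a|$. In that case the mechanism restarts with fewer liars and the same $u$, and so returns $j$ with probability $b_j/|b|$. This proves~\eqref{eq:split}, and the two probabilities there add up to $b_j/|b|=p_j(u)$.
\end{proof}

\begin{theorem}\label{th:power}
Power is robust, $\gamma$-approximate and $\gamma$-truthful, with worst-case verification at most $\ell$.
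\end{theorem}

\begin{proof}
By~\eqref{eq:norms}, $\gamma g(w)\le p(w)\le g(w)$ for $w\ne0$. So Lemma~\ref{l:holder} gives $w\cdot p(w)\ge\gamma\norm{w}_\infty$ and, for $v\ne0$,
\[
 x\cdot p(v+x)\ \ge\ \gamma\,x\cdot g(v+x)\ \ge\ \gamma\,x\cdot g(v)\ \ge\ \gamma\,x\cdot p(v).
\]
For $v=0$, we have $x\cdot p(x)\ge\gamma\norm{x}_\infty\ge\gamma\,x\cdot p(0)$. Now apply Lemmas~\ref{l:power} and~\ref{l:truthful}.
\end{proof}

Taking $\ell=\lfloor\ln m/\eps\rfloor$ gives $\gamma\ge e^{-\eps}\ge1-\eps$ and proves Theorem~\ref{th:main}(a). If this $\ell$ is $0$, then $1/m\ge1-\eps$, and a uniformly random outcome suffices.

\section{A Matching Lower Bound on Verification}\label{s:lower}

On the random profiles below, a mechanism can beat a fixed outcome only by correlating its choice with the agents' values. Lemma~\ref{l:unchecked} bounds the correlation with each agent by the probability of verifying her.

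\begin{theorem}\label{th:lower}
Let $m\ge2$, $\rho\in(0,1)$ and $\nu=\lfloor\ln m/\ln(4/\rho-3)\rfloor$. Every truthful $\rho$-approximate mechanism for $n\ge m\nu$ agents, with full or partial allocation, has expected verification $K\ge\rho\nu/4$.
\end{theorem}

\begin{proof}
Let $\theta=\rho/(4-3\rho)\in(0,1)$, so that $\theta^\nu\ge1/m$, and let $\delta\in(0,1)$. For each outcome $j$, form a group of $\nu$ agents. Independently, each of them is \emph{high}, with valuation $e_j$, with probability $\theta$, and has valuation $\delta e_j$ otherwise. Any further agents have valuation $0$. We run the mechanism on this random truthful profile.

For an agent $i$ in group $j$, let $H_i$ be the event that she is high, $A_i$ the event that $j$ is selected, and $V_i$ the event that she is verified. Apply Lemma~\ref{l:unchecked} with $x_i=e_j$ and $t=\delta e_j$, divide by $\delta$, and average over the other agents. This gives
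\[
 \Pr[A_i\mid H_i]-\Pr[A_i\mid\overline{H_i}]\ \le\ \Pr[V_i\mid H_i].
\]
Multiplying by $\theta(1-\theta)$, we get
\[
 \Pr[A_i\cap H_i]-\theta\Pr[A_i]\ \le\ (1-\theta)\Pr[V_i].
\]
Now sum over the agents in all groups, using $\sum_i\Pr[A_i]\le\nu$ and $\sum_i\Pr[V_i]\le K$. The expected welfare is at most
\[
 \sum_i\Pr[A_i\cap H_i]+\delta\nu\ \le\ \theta\nu+(1-\theta)K+\delta\nu.
\]

On the other hand, with probability at least $1-(1-1/m)^{m-1}\ge1/2$, one of the groups $2,\dots,m$ is entirely high, and the optimal welfare is $\nu$. Conditional on the opposite event, outcome $1$ still has expected weight at least $\theta\nu$. So the expected optimal welfare is at least $(1+\theta)\nu/2$. Using the approximation guarantee and letting $\delta\to0$,
\[
 (1-\theta)K\ \ge\ \Bigl(\frac{\rho(1+\theta)}2-\theta\Bigr)\nu\ =\ (1-\theta)\,\frac{\rho\nu}4,
\]
where the equality holds because $\theta=\rho(1+3\theta)/4$.
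\end{proof}

For constant $\rho$, the bound is $\Omega(\log m)$. For $\rho=1-\eps\ge1/2$, we have $4/\rho-3\le1+8\eps\le5$. If $m\ge5$, the quantity rounded down in $\nu$ is thus at least $\max\{1,\ln m/(8\eps)\}$. Hence $\nu\ge\ln m/(16\eps)$ and $K\ge\nu/8\ge\ln m/(128\eps)$. This proves Theorem~\ref{th:main}(c).

\section{Characterization of Strongly Anonymous Mechanisms with Full Allocation}\label{s:char}

This section is not needed for Theorem~\ref{th:main}, but it shows why the mechanism in part~(b) uses the null outcome. As in~\cite{FTZ15}, we show that the rule maximizes welfare over its own range, and then examine it near $\one$.

\begin{theorem}\label{th:char}
Fix $m$. If a truthful, strongly anonymous and scale invariant mechanism has full allocation and expected verification $o(n)$ on $n$ agents, then its induced rule $f$ is constant.
\end{theorem}

\begin{proof}
Consider any profile made of $n$ identical agents and one further agent. One of the identical agents is verified with probability at most $\eta_n$, where $\eta_n\to0$ does not depend on the profile. We apply Lemma~\ref{l:unchecked} to this agent in two such profiles.

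First, let the identical agents have valuation $0$ and the further agent valuation $v$. Letting $n\to\infty$, we get $t\cdot f(v+t)\ge t\cdot f(v)$ for all $t,v\in D$. If $w$ has positive coordinates, then $w-\lambda v\in D$ for all small $\lambda>0$, and so
\[
 (w-\lambda v)\cdot f(w)\ \ge\ (w-\lambda v)\cdot f(\lambda v)\ =\ (w-\lambda v)\cdot f(v).
\]
Letting $\lambda\to0$ gives $w\cdot f(w)\ge w\cdot f(v)$. For $w=2n\one+e_j$, full allocation turns this into
\[
 f_j(2n\one+e_j)\ \ge\ f_j(v)\qquad\text{for all $n\ge1$, $j\in[m]$ and $v\in D$}.
\]

Second, let the identical agents have valuation $2e_j$ and the further agent valuation $2n\one-(2n-1)e_j$. The weight is $2n\one+e_j$, and it becomes $2n\one$ when one copy of $2e_j$ is replaced by $t=e_j$. Therefore
\[
 f_j(\one)\ =\ f_j(2n\one)\ \ge\ f_j(2n\one+e_j)-\eta_n\ \ge\ f_j(v)-\eta_n.
\]
Hence $f(\one)\ge f(v)$ for every $v\in D$. Both vectors have sum $1$, so they are equal.
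\end{proof}

\section{The Partial Power Mechanism with a Single Coin}\label{s:partial}

We now implement the rule $\gamma^2g$. It is strongly anonymous and scale invariant, and it is $\gamma^2$-approximate by Lemma~\ref{l:holder}. By Lemmas~\ref{l:holder} and~\ref{l:truthful}, every robust mechanism that induces it is truthful. Since $g(w)$ is proportional to $p(w)$, we can sample from this rule by running Power and sometimes discarding the output. As in Section~\ref{s:power}, $a=w^\ell$ refers to all the original reports and $b=u^\ell$ to the true ones.

\begin{algorithm}[ht]
\caption{Partial Power with a single coin, with parameter $\ell$}\label{alg:partial}
\begin{algorithmic}[1]
\State if $a=0$, \Return null
\State run Power and let $J$ be its output
\State if no lie was detected, \Return $J$ with probability $\alpha$ and null otherwise
\State verify all agents and compute $b$; if $b=0$, \Return null
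\State \Return $J$ with probability $\beta$ and null otherwise
\end{algorithmic}
\end{algorithm}

\noindent The two possible biases of the coin are
\begin{equation}\label{eq:coin}
 \alpha=\gamma\cdot\frac{\gamma|a|}{\norm{a}},\qquad\qquad
 \beta=\frac{\gamma|a|}{\norm{a}}\cdot\frac{\gamma|b|}{\norm{b}}\cdot\frac{\norm{a}-\norm{b}}{|a|-|b|}.
\end{equation}

\begin{theorem}\label{th:partial}
Mechanism~\ref{alg:partial} is robust, truthful and $\gamma^2$-approximate, with worst-case verification at most $\ell$.
\end{theorem}

\begin{proof}
We first check that the biases are probabilities. Step~5 is reached only if $b\neq0$ and, by~\eqref{eq:split}, $|b|<|a|$. So $\beta$ is defined whenever it is used. The factors $\gamma|a|/\norm{a}$ and $\gamma|b|/\norm{b}$ lie in $[0,1]$ by~\eqref{eq:norms}. So does the last factor of $\beta$, because $0\le b\le a$ implies
\[
 0\ \le\ \norm{a}-\norm{b}\ \le\ \norm{a-b}\ \le\ |a-b|\ =\ |a|-|b|.
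\]

If $u\neq0$, then by~\eqref{eq:split} and~\eqref{eq:coin}, outcome $j$ is returned with probability
\[
 \alpha\,\frac{b_j}{|a|}+\beta\,\frac{|a|-|b|}{|a|}\cdot\frac{b_j}{|b|}
 \ =\ \frac{\gamma^2b_j}{\norm{a}}+\gamma^2b_j\Bigl(\frac1{\norm{b}}-\frac1{\norm{a}}\Bigr)
 \ =\ \gamma^2g_j(u),
\]
where the second term is absent if $a=b$. If $u=0$, then either $a=0$ or Power surely detects a lie. The output is then null, in agreement with $g(0)=0$.

So the mechanism is robust and induces $\gamma^2g$, which makes it truthful and $\gamma^2$-approximate. On a truthful profile it stops by step~3, having verified at most $\ell$ agents.
\end{proof}

Taking $\ell=\lfloor2\ln m/\eps\rfloor\ge1$ gives $\gamma^2\ge e^{-\eps}\ge1-\eps$. This proves Theorem~\ref{th:main}(b) and completes the proof of the tradeoff.

\begin{remark}
The rule in~\cite{FTZ15} is $(1-1/r)\gamma g$ for an integer $r$. Whenever $1-1/r\le\gamma$, we obtain exactly that rule by multiplying both biases by $(1-1/r)/\gamma$. The choice $r=\lceil2/\eps\rceil$ and $\ell=\lceil r\ln m\rceil$ meets this condition and gives a ratio of at least $(1-1/r)^2\ge1-\eps$. So the original Partial Power rule also has a truthful and robust implementation with verification $O(\ln m/\eps)$.
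\end{remark}

\end{document}
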